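\documentclass[oneside]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cotor}{Cotor}
\DeclareMathOperator{\Nil}{Nil}
\DeclareMathOperator{\reg}{Reg}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tp}{top}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
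\newcommand{\bA}{\mathbf{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\RU}{R_{fg}\text{-}\mathcal{U}}

\title{The higher nilpotence degrees of a Noetherian unstable algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Heard, extending work of Kuhn, bounded the topological nilpotence degree $d_0$ of a connected Noetherian unstable algebra $R$, under a hypothesis on Duflot algebras. We remove the hypothesis, and we treat the Henn--Lannes--Schwartz invariant $d_1$ and its higher analogs $d_s$ as well. For every finitely generated unstable $R$-module and every $s$ we give an exact formula for $d_s$, together with optimal upper and lower bounds in terms of local cohomology. We also give a bound that does not involve Lannes' $T$-functor. For a compact Lie group with a faithful complex representation of dimension $m$ we obtain $d_1\le 3m-1$, in place of the quadratic bound of Henn, Lannes, and Schwartz. An appendix shows that the strong form of Benson's regularity conjecture fails at every prime.
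\end{abstract}
\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Motivation and overview}
By a theorem of Quillen \cite{Qui}, the mod $p$ cohomology $H_G^*$ of a compact Lie group $G$ is determined up to nilpotence by the elementary abelian $p$-subgroups $E\le G$. Henn, Lannes, and Schwartz \cite{HLS} showed that the missing information lies in a bounded part of the cohomology of the centralizers. The homomorphisms $E\times C_G(E)\to G$ induce a map
\[
H_G^*\longrightarrow \prod_{E\le G}H_E^*\otimes H^{\le d}_{C_G(E)}.
\]
This map is injective once $d$ reaches a threshold $d_0$, and it identifies $H_G^*$ with an explicit equalizer once $d$ reaches a second threshold $d_1$.

Both thresholds are defined for any object of the category $\cU$ of unstable modules over the Steenrod algebra, and they begin a natural sequence. Write $\Nil_d$ for the localizing subcategory of $\cU$ generated by the $d$-fold suspensions.

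\begin{defn}
For $s\ge0$, the \emph{$s$-th nilpotence degree} of $M\in\cU$ is
\[
d_s(M)=\sup\{d\ge 0\mid \Ext^i_{\cU}(X,M)\ne0\text{ for some }X\in\Nil_d\text{ and some }i\le s\}.
\]
\end{defn}

Thus $d_0(M)\le d$ says that $M$ is $\Nil_{d+1}$-reduced, and $d_1(M)\le d$ says that $M$ is $\Nil_{d+1}$-closed. We have $d_s(0)=-\infty$.

Kuhn \cite{Ku07,Ku13} bounded $d_0(H_G^*)$ by studying restriction from each centralizer to its center. Heard \cite{He} carried this over to a connected Noetherian unstable algebra $R$. The subgroups $E$ are replaced by the objects $(E,f)$ of Rector's category $\bA_R$, and the cohomology of a centralizer by the component $T_E(R;f)$ of Lannes' $T$-functor. Heard showed that $R$ has a center $(C,g)\in\bA_R$. Let $c(R)$ be the rank of $C$, let $e(R)$ be the top degree of $\F_p\otimes_RH_C^*$, and let $\reg$ denote Castelnuovo--Mumford regularity. The Duflot algebra of $R$ is isomorphic to the image of $g\colon R\to H_C^*$.

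\begin{thm}[{Heard \cite[Theorem 5.1]{He}}]\label{thm:heard}
Assume that the Duflot algebra of $T_E(R;f)$ is polynomial whenever $(C,g)\subseteq(E,f)$. Then
\[
d_0(R)\le\max\{e(T)+\reg(T)\},
\]
where $T$ runs over the algebras $T_E(R;f)$ with $(C,g)\subseteq(E,f)$ and $\depth(T)=c(T)$.
\end{thm}

This leaves three matters open.
\begin{enumerate}
\item The hypothesis can fail at odd primes, for example for $H$-spaces \cite[Section 5.1]{He}.
\item The theorem says when $R$ is detected, but not when it is determined. Kuhn computed $d_1$ for $p$-central groups, and noted that he had found no general formula for it \cite[Sections 2.6 and 2.7]{Ku07}.
\item To use the bound one needs the regularity of every component $T_E(R;f)$.
\end{enumerate}
The purpose of this paper is to address all three.

\subsection{An exact formula and optimal bounds}
Let $R$ be any connected Noetherian unstable algebra, and let $\RU$ be the category of unstable $R$-modules that are finitely generated over $R$. For $M\in\RU$ and $(E,f)\in\bA_R$, the module $N=T_E(M;f)$ is a comodule over $H_E^*$. There is also a canonical map $\tilde f\colon T_E(R;f)\to H_E^*$. In Section~\ref{sec:hopf} we combine a \v{C}ech complex with a cobar complex to define graded vector spaces $\cH^i(N)$. The space $\cH^0(N)$ consists of the primitives killed by a power of $\ker\tilde f$. The definition uses the module and comodule structures of $N$, but not its Steenrod operations. Write $\tp X$ for the top non-zero degree of $X$.

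\begin{thmx}[Theorem~\ref{thm:exact}]\label{thmA}
For all $M\in\RU$ and $s\ge0$,
\[
d_s(M)=\max_{(E,f)\in\bA_R,\ i\le s}\ \tp\cH^i(T_E(M;f)).
\]
\end{thmx}

For $s=0$ and $M=H_G^*$ this is Kuhn's formula in terms of primitives in central essential cohomology, whose ingredients were extended to unstable algebras in \cite{He}. The case $s=1$ supplies the corresponding formula for $d_1$.

The image of $\tilde f$ is a sub-Hopf algebra of $H_E^*$. Like Kuhn, we describe it by its \emph{type} $[n_1,\dots,n_r]$, the list of degrees of its generators as an unstable algebra, where $r=\rk E$. Let $n=\max\{1,n_1,\dots,n_r\}$, and put
\begin{equation}\label{eq:eh}
e(E,f)=\sum_{i=1}^r(n_i-1),\qquad
h_s(E,f)=\begin{cases}
0&\text{if }n=1,\\
ln&\text{if }n>1\text{ and }s=2l,\\
ln+\lceil n/p\rceil&\text{if }n>1\text{ and }s=2l+1.
\end{cases}
\end{equation}
Note that $h_0=0$ and $h_s\le sn/2$. The number $h_1$ is the invariant $h$ of \cite{Ku07}. We have $e(R)=e(C,g)$, and we set $h_s(R)=h_s(C,g)$. Finally, let
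\[
\alpha_j(M;E,f)=r+\tp H_\fm^{r+j}(T_E(M;f)),
\]
which is at most $\reg(T_E(M;f))-j$.

\begin{thmx}[Theorem~\ref{thm:bounds}]\label{thmB}
For all $M\in\RU$ and $s\ge0$,
\[
\max\,\alpha_j(M;E,f)\ \le\ d_s(M)\ \le\ \max\{\alpha_j(M;E,f)+e(E,f)+h_{s-j}(E,f)\},
\]
where both maxima are taken over $(E,f)\in\bA_R$ and $0\le j\le s$.
\end{thmx}

Both inequalities are optimal. For every type and every $s$ there are two unstable algebras with the same underlying graded ring and the same numbers $\alpha_j$, $e$, $h_i$, one attaining the lower bound and the other the upper bound (Proposition~\ref{prop:optimal}). Taking $M=R$ gives the following, whose case $s=0$ is Theorem~\ref{thm:heard} without its hypothesis.

\begin{thmx}[Theorems~\ref{thm:main} and \ref{thm:gor}]\label{thmC}
Let $R$ be any connected Noetherian unstable algebra, with center $(C,g)$. For every $s\ge0$,
\[
d_s(R)\le\max\{e(T)+h_s(T)+\reg(T)\},
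\]
where $T$ runs over the algebras $T_E(R;f)$ with $(C,g)\subseteq(E,f)$ and $\depth(T)\le c(T)+s$. Equality holds if $R$ is Gorenstein and $c(R)=\dim R$.
\end{thmx}

In particular the hypothesis can be dropped from Heard's results on $p$-local compact groups and on $H$-spaces, and for $H$-spaces his inequality is an equality.

\subsection{A bound without the \texorpdfstring{$T$}{T}-functor}
The nilpotence degrees can also be bounded from the underlying graded ring and module alone.

\begin{thmx}[Theorem~\ref{thm:ring}]
Suppose that $R$ is finite over the subalgebra generated by elements $\theta_1,\dots,\theta_k$ of positive degree (even if $p$ is odd). For all $M\in\RU$ and $s\ge0$,
\[
d_s(M)\le\reg(M)+(s+1)\sum_{i=1}^k(|\theta_i|-1).
\]
\end{thmx}

For instance, if $R$ is Cohen--Macaulay, then $d_0(R)$ is at most the top degree of the quotient of $R$ by any homogeneous system of parameters.

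\subsection{The nilpotence degrees of group cohomology}
For a compact Lie group $G$, let $C(G)$ be its largest central elementary abelian $p$-subgroup. Let $e(G)$ and $h_s(G)$ be the numbers \eqref{eq:eh} for the image of $H_G^*\to H^*_{C(G)}$.

\begin{thmx}[Theorem~\ref{thm:groups}]
Let $s\ge0$.
\begin{enumerate}
\item If a compact Lie group $G$ has a faithful complex representation of dimension $m\ge1$, then $d_s(H_G^*)\le(s+2)m-1$.
\item If $G$ is a finite $p$-group, then $d_s(H_G^*)\le e(G)+h_s(G)$, with equality when $G$ is $p$-central.
\end{enumerate}
\end{thmx}

The first bound is attained for all $s$ by $\Z/p^2$ and by $Q_8$. The bounds on $d_0$ and $d_1$ in \cite{HLS} are quadratic in $m$. A linear bound on $d_0$ was proposed by Kuhn \cite{Ku13}, and proved for $p$-groups by Totaro \cite[Chapter 13]{To}; we know of no earlier linear bound on $d_1$. In (2), the inequality for $s=0$ and the equality for $s\le1$ are due to Kuhn \cite{Ku07,Ku13}.

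For a finite group, Symonds' theorem \cite{Sy} gives $\alpha_j\le-j$ in Theorem~\ref{thmB}. The strong form of Benson's regularity conjecture would make this strict below the Krull dimension. In an appendix we show that this conjecture is false.

\begin{thmx}[Theorem~\ref{thm:strong}]
For every prime $p$ there is a group $G$ of order $p^8$ such that $\dim H_G^*\ge6$ and $H^5_\fm(H_G^*)$ is non-zero in degree $-5$.
\end{thmx}

\subsection*{Conventions}
Throughout, $R$ is a connected Noetherian unstable algebra at an arbitrary prime $p$. Modules are graded, elements are homogeneous, $X^\vee$ is the graded dual, and $\tp 0=-\infty$. We write $\fm$ for the ideal of elements of positive degree, and put
\[
a_i(M)=\tp H^i_\fm(M),\qquad \reg(M)=\max_i\{a_i(M)+i\}.
\]
Local cohomology is unchanged by restriction along a finite map of rings. For this and its other standard properties see \cite{BS}. We often use that $H^i_\fm(H_E^*)$ vanishes for $i\ne r=\rk E$, and that $H^r_\fm(H_E^*)^\vee\cong\Sigma^rH_E^*$. In particular $\reg(H_E^*)=0$.

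\section{Unstable modules and Lannes' \texorpdfstring{$T$}{T}-functor}
We first collect the facts about the $T$-functor that we need. We then use an embedding theorem of Henn, Lannes, and Schwartz to express $d_s$ in terms of $d_{s-1}$.

\subsection{Components of the \texorpdfstring{$T$}{T}-functor}
An object of $\bA_R$ is an elementary abelian $p$-group $E$ with a finite map $f\colon R\to H_E^*$ of unstable algebras. A morphism $(E,f)\to(V,g)$ is a homomorphism $\iota\colon E\to V$ with $\iota^*g=f$. It is necessarily injective, and we write $(E,f)\subseteq(V,g)$ if one exists. The category has a finite skeleton, over which all products are taken, and the largest rank of an object is $\dim R$ \cite{Re}, \cite[Section 2.1]{He}.

The functor $T_E$ is left adjoint to $H_E^*\otimes-$ on $\cU$, and $T_E(M;f)=T_EM\otimes_{T_E^0R}\F_p(f)$ is the component selected by $f$. The following facts come from \cite{La}, \cite[Section 1]{Hn} and \cite[I.1.13]{HLS}; see also \cite[Sections 2.2 and 3.1]{He}.
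\begin{enumerate}
\item[(T1)] The algebra $T=T_E(R;f)$ is a connected Noetherian unstable algebra. The functor $T_E(-;f)\colon\RU\to T_{fg}\text{-}\cU$ is exact and commutes with suspension. There is a natural map $\rho\colon M\to T_E(M;f)$, and $\rho\colon R\to T$ is finite.
\item[(T2)] There is a natural coaction $\kappa\colon T_E(M;f)\to H_E^*\otimes T_E(M;f)$, with $\kappa(tx)=\kappa(t)\kappa(x)$ for $t\in T$. If $\epsilon$ is the augmentation of $T$, then $\tilde f=(1\otimes\epsilon)\kappa\colon T\to H_E^*$ is a map of unstable algebras and of comodules, and $\tilde f\rho=f$.
\item[(T3)] Let $(V,g)\in\bA_R$, and regard $H_V^*$ as an $R$-module via $g$. Then $T_E(H_V^*;f)$ is a product of copies of the algebra $H_V^*$, indexed by the morphisms $\iota\colon(E,f)\to(V,g)$. The map $\rho$ is the diagonal. On the factor $\iota$, the coaction is induced by $E\times V\to V$, $(x,v)\mapsto\iota(x)+v$.
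\end{enumerate}

Following Dwyer and Wilkerson \cite{DW}, we call $(E,f)$ \emph{central} if $\rho\colon R\to T_E(R;f)$ is an isomorphism. The next facts are in \cite[Propositions 3.2, 3.3, 3.11 and Theorem 3.13]{He}, and rest on \cite{DW}.
\begin{enumerate}
\item[(C1)] The pair $(E,f)$ is central if and only if some map of unstable algebras $R\to H_E^*\otimes R$ projects to $f$ and to the identity. The pair $(E,\tilde f)$ is always central for $T_E(R;f)$.
\item[(C2)] There is a central object $(C,g)$, the \emph{center}, which contains all central objects. Every $T_E(R;f)$ is isomorphic to $T_{E'}(R;f')$ for some $(E',f')\supseteq(C,g)$.
\end{enumerate}

\subsection{The nilpotent filtration and dimension shifting}
\begin{defn}
An object of $\RU$ is \emph{$d$-elementary} if it has a finite filtration whose quotients have the form $\Sigma^tH_V^*$, with $0\le t\le d$ and $(V,g)\in\bA_R$.
\end{defn}

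\begin{lem}\label{lem:elem}
If $I$ is $d$-elementary, then $\reg(I)\le d$ and $d_s(I)\le d$ for all $s$.
\end{lem}
\begin{proof}
By the long exact sequences we may take $I=\Sigma^tH_V^*$ with $t\le d$, which has regularity $t$. The Brown--Gitler module $J(k)$ is finite and vanishes above degree $k$. Hence $\Sigma^t\F_p$ has an injective resolution by finite sums of modules $J(k)$ with $k\le t$. Tensoring with $H_V^*$ gives an injective resolution of $I$ in $\cU$, by \cite{LZ}. Finally, $\Hom_\cU(X,H_V^*\otimes J(k))=0$ for $X\in\Nil_{k+1}$ \cite[Section 6.1]{Sc}.
\end{proof}

Let $M\in\RU$ be non-zero. By \cite[Theorems I.4.3 and I.4.9]{HLS}, in the form of \cite[Proposition 2.21]{He}, the number $d=d_0(M)$ is finite and the maps $\kappa\rho$ induce a monomorphism in $\RU$
\begin{equation}\label{eq:embed}
\phi\colon M\longrightarrow I=\prod_{(E,f)\in\bA_R}H_E^*\otimes T_E(M;f)^{\le d}.
\end{equation}
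Here $(-)^{\le d}$ is the quotient by the elements of degree greater than $d$, and $R$ acts on each factor through $\kappa\rho$. We write $M''$ for the cokernel of $\phi$.

\begin{prop}\label{prop:shift}
With this notation the following hold.
\begin{enumerate}
\item The module $I$ is $d$-elementary, and $d_s(M)=\max\{d,d_{s-1}(M'')\}$ for $s\ge1$.
\item There are $(E,f)\in\bA_R$ and a non-zero subobject $M'\subseteq M$ in $\RU$ such that $M'$ embeds in $\Sigma^dH_E^*$, and the $(E,f)$-component of $\phi$ maps $M'$ injectively into $H_E^*\otimes T_E(M;f)^d$.
\end{enumerate}
\end{prop}
\begin{proof}
Filter each $T_E(M;f)^{\le d}$ by degree. On the resulting subquotient $H_E^*\otimes T_E(M;f)^t$ of $I$ the algebra $R$ acts through $\tilde f\rho=f$, so $I$ is $d$-elementary. For $X\in\Nil_{d+1}$ and $i\ge1$, Lemma~\ref{lem:elem} gives $\Ext^i_\cU(X,M)\cong\Ext^{i-1}_\cU(X,M'')$. Since $d_s(M)\ge d$, this proves (1).

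Let $I'=\prod H_E^*\otimes T_E(M;f)^d\subseteq I$. The quotient $I/I'$ is $(d-1)$-elementary, so $M$ does not embed in it. Thus $\phi(M)\cap I'$ is a non-zero subobject of a finite sum of modules $\Sigma^dH_E^*$. If its projection to the first summand is not injective, replace it by the kernel of that projection and go on to the next summand. The process stops at a non-zero subobject which projects injectively to one summand. This proves (2).
\end{proof}

\section{Hopf modules and local cohomology}\label{sec:hopf}
In this section we construct the functors $\cH^i$ and bound their top degrees. We fix $(E,f)\in\bA_R$ and write
\[
r=\rk E,\quad H=H_E^*,\quad T=T_E(R;f),\quad K=\tilde f(T),\quad L=\ker\tilde f.
\]
We abbreviate $e(E,f)$ and $h_s(E,f)$ to $e$ and $h_s$.

\subsection{Sub-Hopf algebras and their type}
The subalgebra $K\subseteq H$ is a sub-Hopf algebra, and its structure is known \cite{BH}, \cite[Section 3.3]{He}. There is a basis $x_1,\dots,x_r$ of $H^1$, with Bocksteins $y_i=\beta x_i$, such that $K=K_1\otimes\dots\otimes K_r$ with factors as follows.
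\begin{itemize}
\item If $p=2$, then $K_i=\F_2[x_i^{n_i}]$, where $n_i$ is a power of $2$.
\item If $p$ is odd, then either $K_i=\F_p[y_i^{p^j}]$ and $n_i=2p^j$, or $K_i=\Lambda(x_i)\otimes\F_p[y_i]$ and $n_i=1$.
\end{itemize}
This defines the type $[n_1,\dots,n_r]$. The last case is the one excluded in Theorem~\ref{thm:heard}. In every case $K_i$ is Cohen--Macaulay of dimension one with $a_1(K_i)=-n_i$. Therefore
\begin{equation}\label{eq:K}
H^i_\fm(K)=0\ \text{ for }i\ne r,\qquad a_r(K)=-r-e.
\end{equation}

For $0\ne c\in E$, let $\nu(c)$ be the least positive degree in which $K\to H^*_{\langle c\rangle}$ is non-zero. Then
\begin{equation}\label{eq:nu}
\nu(c)=\min\{n_i\mid x_i(c)\ne0\},\qquad\text{and so}\qquad n=\max_{c\ne0}\nu(c)\ \text{ if }r>0.
\end{equation}

\begin{lem}\label{lem:mono}
The numbers $e$, $n$ and $h_s$ do not increase when $K$ is replaced by its image in $H_{E'}^*$ for a subgroup $E'\le E$.
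\end{lem}
\begin{proof}
The number $e$ is the top degree of $\F_p\otimes_KH$, which is replaced by a quotient. The claim for $n$ follows from \eqref{eq:nu}, and $h_s$ is a non-decreasing function of $n$.
\end{proof}

For a $\Z$-graded $H$-comodule $X$, let $\Cotor^i(X)$ be the cohomology of the cobar complex $\Omega^iX=H^{\otimes i}\otimes X$. Thus $\Cotor^0(X)$ is the space of \emph{primitives}, the elements with $\kappa(x)=1\otimes x$. The functor $\Omega$ is exact and commutes with directed colimits. For a cofree comodule $X=H\otimes Y$, the inclusion $Y\to\Omega X$ is a quasi-isomorphism.

\begin{lem}\label{lem:cotor}
We have $\tp\Cotor^s(K)\le h_s$, with equality if $n>1$.
\end{lem}
\begin{proof}
Let $Q$ be the finite Hopf algebra $\F_p\otimes_KH$. Change of rings \cite[Appendix A1.3]{Ra} identifies $\Cotor^*(K)$ with $\Ext^*_{Q^\vee}(\F_p,\F_p)$. If $n=1$ then $Q=\F_p$, and we are done.

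Suppose $n>1$, and grade $Q^\vee$ homologically. If $p=2$, it is the tensor product over $i$ of exterior algebras on classes of degrees $1,2,4,\dots,n_i/2$. If $p$ is odd, each $i$ with $n_i>1$ contributes an exterior algebra on a class of degree $1$. It also contributes algebras $\F_p[u]/(u^p)$ with $|u|=2,2p,\dots,n_i/p$, of which there are none when $n_i=2$.

An exterior class $u$ gives a polynomial generator of $\Ext$ in bidegree $(1,|u|)$. For odd $p$, a factor $\F_p[u]/(u^p)$ gives an exterior generator in bidegree $(1,|u|)$ and a polynomial generator in bidegree $(2,p|u|)$. So the generators of cohomological degree one have internal degree at most $\lceil n/p\rceil\le n/2$, and those of cohomological degree two have internal degree at most $n$. This proves the inequality. Equality holds because there is a non-zero class in bidegree $(1,\lceil n/p\rceil)$ and a non-zero-divisor in bidegree $(2,n)$.
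\end{proof}

\subsection{Torsion Hopf modules}
\begin{defn}
A \emph{Hopf module} is a $\Z$-graded $T$-module $X$ with an $H$-comodule structure $\kappa$ such that $\kappa(tx)=\kappa(t)\kappa(x)$. It is \emph{torsion} if every element is killed by a power of $L$.
\end{defn}

By (T2), both $T_E(M;f)$ and $L$ are Hopf modules. Every element of a comodule lies in a finite-dimensional subcomodule, so every Hopf module is the directed union of its finitely generated Hopf submodules. The next lemma is a variant of arguments of Broto--Henn \cite{BH}, Kuhn \cite[Lemma 5.2]{Ku07} and Totaro \cite[Lemma 12.10]{To}.

\begin{lem}\label{lem:torsion}
For a finitely generated Hopf module $X$, the following are equivalent:
\begin{enumerate}
\item $X$ has Krull dimension at most $r$;
\item $X$ is torsion;
\item $X$ has a finite filtration by Hopf submodules with quotients of the form $\Sigma^tK$.
\end{enumerate}
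\end{lem}
\begin{proof}
Elements of lowest degree in a comodule are primitive, and the only primitives of the comodule $H$ are the scalars. So every non-zero subcomodule of $H$ contains $1$.

Suppose first that $LX=0$, and let $x\ne0$ have lowest degree $t$. The map $\Sigma^tK\to X$, $a\mapsto ax$, is a map of Hopf modules. Its kernel does not contain $1$, so it is injective. Its cokernel needs fewer generators than $X$, and (3) follows by induction. Applying this to the Hopf modules $L^kX/L^{k+1}X$ shows that (2) implies (3). Clearly (3) implies (1).

Assume (1), so that $\lim_{u\to1^-}(1-u)^r\sum_i(\dim_{\F_p}X^i)u^i$ is finite. Each subquotient $\Sigma^tK$ contributes the same positive amount to this limit. Hence $L^kX/L^{k+1}X=0$ for some $k$, and $L^kX=0$ by Nakayama's lemma.
\end{proof}

\subsection{Primitive parameters}
We next show that $L$ is generated by primitives up to radical. For the cohomology of a finite group one can use inflated classes, as in \cite[Theorem 2.1]{Ku07}. In general we use characteristic polynomials, as in the classical construction of quotients by finite flat groupoids.

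\begin{prop}\label{prop:params}
There is a finite sequence $z=(z_1,\dots,z_k)$ of primitives in $T$, of positive even degree, such that $\dim T/(z)\le r$. For any such sequence, $(z)$ and $L$ have the same radical.
\end{prop}
\begin{proof}
Let $T_0\subseteq T$ be spanned by the $p$-th powers. It is a finitely generated commutative algebra concentrated in even degrees, and $T$ is finite over it. The $p$-th powers in $H$ lie in $\F_p[y]=\F_p[y_1,\dots,y_r]$, so $\kappa(T_0)\subseteq\F_p[y]\otimes T_0=T_0[y]$. For $t\in T_0$ write $\kappa(t)=t(y)$. The counit axiom says that $t(0)=t$. Let $\kappa'\colon T_0\to T_0[y']$ denote the coaction written in a second set of variables. Coassociativity says that applying $\kappa'$ to the coefficients of $t(y)$ gives $t(y+y')$.

For a large power $q$ of $p$ we can choose $b_1,\dots,b_r\in T_0$ with $\tilde f(b_i)=y_i^q$. Then $b_i(y)$ is the sum of $y_i^q$ and terms of lower total degree in $y$. Hence
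\[
A=T_0[y]/(b_1(y),\dots,b_r(y))
\]
is a free $T_0$-module of rank $q^r$. For $t\in T_0$ of positive degree, let $\chi_t$ be the characteristic polynomial of multiplication by $t(y)$ on $A$. Its non-leading coefficients are homogeneous of positive degree.

Characteristic polynomials commute with base change. So $\kappa'(\chi_t)$ is the characteristic polynomial of $t(y+y')$ on the $T_0[y']$-module
\[
T_0[y',y]/(b_1(y+y'),\dots,b_r(y+y')).
\]
The substitution $y\mapsto y-y'$ identifies this module with $A[y']$, and the operator with $t(y)$. Therefore $\kappa'(\chi_t)=\chi_t$, which says that the coefficients of $\chi_t$ are primitive.

Let $z$ consist of the non-leading coefficients of the $\chi_t$, as $t$ runs over a finite set of generators of $T_0$. By the Cayley--Hamilton theorem $\chi_t(t(y))=0$ in $A$. Setting $y=0$ gives $\chi_t(t)\in(b_1,\dots,b_r)$. Thus each generator $t$ is nilpotent modulo $(z,b_1,\dots,b_r)$. It follows that $T/(z,b_1,\dots,b_r)$ is finite, and so $\dim T/(z)\le r$.

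For the last claim, a primitive $x$ of positive degree has $\tilde f(x)=(1\otimes\epsilon)(1\otimes x)=0$, so $(z)\subseteq L$. Conversely, $T/(z)$ is a Hopf module, and it is torsion by Lemma~\ref{lem:torsion}.
\end{proof}

\subsection{The functors \texorpdfstring{$\cH^i$}{H}}
Fix $z$ as in Proposition~\ref{prop:params}. Multiplication by $z_i$ is a comodule map. Hence, for a Hopf module $X$, the \v{C}ech complex
\[
\check C(z;X)=\Bigl(X\to\bigoplus_iX[z_i^{-1}]\to\bigoplus_{i<j}X[(z_iz_j)^{-1}]\to\cdots\Bigr)
\]
is a complex of Hopf modules. Its cohomology groups are the local cohomology modules $H^j_L(X)$, which are therefore torsion Hopf modules.

\begin{defn}
We let $\cH^i(X)$ be the $i$-th cohomology of the total complex of $\Omega\,\check C(z;X)$.
\end{defn}

Short exact sequences of Hopf modules give long exact sequences in $\cH^*$, and there is a first quadrant spectral sequence
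\begin{equation}\label{eq:ss}
\Cotor^i(H^j_L(X))\Longrightarrow\cH^{i+j}(X).
\end{equation}
In particular $\cH^0(X)$ is the space of primitives in $H^0_L(X)$. Comparing two choices of $z$ with their union, we see from \eqref{eq:ss} that $\cH^*$ does not depend on the choice.

\begin{prop}\label{prop:top}
Let $N$ be a finitely generated Hopf module.
\begin{enumerate}
\item We have $H^i_\fm(N)=0$ for $i<r$, and $H^{r+j}_\fm(N)\cong H^r_\fm(H^j_L(N))$ for $j\ge0$.
\item If $\Sigma^tK$ is a subquotient of the Hopf module $H^j_L(N)$, then $t\le e+r+a_{r+j}(N)$.
\item We have $\tp\cH^s(N)\le\max_{0\le j\le s}\{e+h_{s-j}+r+a_{r+j}(N)\}$.
\end{enumerate}
\end{prop}
\begin{proof}
By Lemma~\ref{lem:torsion}, \eqref{eq:K} and passage to directed unions, $H^i_\fm$ vanishes on torsion Hopf modules for $i\ne r$. So the spectral sequence $H^i_\fm(H^j_L(N))\Rightarrow H^{i+j}_\fm(N)$ has a single column, which gives (1).

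The same vanishing shows that $H^r_\fm$ is exact on torsion Hopf modules. In (2), therefore, $\Sigma^tH^r_\fm(K)$ is a subquotient of $H^{r+j}_\fm(N)$. By \eqref{eq:K} we get $t-r-e\le a_{r+j}(N)$.

Let $Y$ be a finitely generated Hopf submodule of $H^j_L(N)$. By (2) and Lemmas~\ref{lem:torsion} and \ref{lem:cotor},
\[
\tp\Cotor^i(Y)\le h_i+e+r+a_{r+j}(N).
\]
This bound passes to the union $H^j_L(N)$, and (3) follows from \eqref{eq:ss}.
\end{proof}

\begin{rem}
The vanishing in (1) is Duflot's depth bound, in the generality of \cite{HeD}. If $(E,f)$ is the center of $R$, then $H^0_L(R)$ is Heard's central essential ideal. Indeed, that ideal is a Hopf module of dimension at most $r$ \cite[Section 4.1]{He}, and it is the kernel of a map to a module of depth greater than $r$. We will not use this identification.
\end{rem}

\section{The nilpotence degrees of an unstable module}
We now prove the main results. Each proof treats $s=0$ first, and then inducts on $s$ using the exact sequence $0\to M\to I\to M''\to0$ of Proposition~\ref{prop:shift}. All statements are trivial for $M=0$.

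\subsection{The exact formula}
\begin{lem}\label{lem:Helem}
Let $I$ be $d$-elementary and $(E,f)\in\bA_R$. Then $\reg(T_E(I;f))\le d$, and $\tp\cH^i(T_E(I;f))\le d$ for all $i$.
\end{lem}
\begin{proof}
By (T1) we may assume that $I=H_V^*$ and $d=0$. By (T3) it suffices to treat the factor $X=H_V^*$ belonging to one morphism $\iota$. This has regularity $0$.

Choose a splitting $V=\iota(E)\oplus W$. Then $X=H_E^*\otimes H_W^*$ is a cofree comodule with primitives $H_W^*$. The $z_i$ therefore act through elements $\bar z_i\in H_W^*$. The module $X/(z)X=H_E^*\otimes H_W^*/(\bar z)$ has dimension at most $\rk E$, so $H_W^*/(\bar z)$ is finite. Since $\check C(z;X)=H_E^*\otimes\check C(\bar z;H_W^*)$, we conclude that $\cH^i(X)\cong H^i_\fm(H_W^*)$. This vanishes in positive degrees.
\end{proof}

\begin{thm}\label{thm:exact}
For all $M\in\RU$ and $s\ge0$,
\[
d_s(M)=\max_{(E,f)\in\bA_R,\ i\le s}\ \tp\cH^i(T_E(M;f)).
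\]
\end{thm}
\begin{proof}
Write $\delta_s(M)$ for the right-hand side, and let $d=d_0(M)$. The functor $\cH^0$ is left exact, so \eqref{eq:embed} and Lemma~\ref{lem:Helem} give $\delta_0(M)\le d$.

For the reverse inequality take $(E,f)$ and $M'$ as in Proposition~\ref{prop:shift}(2), and put $N'=T_E(M';f)$. This is a Hopf submodule of $T_E(M;f)$. By (T3) it also embeds in a finite product of copies of $\Sigma^dH_E^*$. Hence it vanishes below degree $d$, and it is torsion by Lemma~\ref{lem:torsion}. Project to the factor indexed by the identity of $(E,f)$. The composite
\[
M'\xrightarrow{\ \rho\ }N'\longrightarrow\Sigma^dH_E^*
\]
is the given embedding. So the image of $N'$ is a non-zero subcomodule of $\Sigma^dH_E^*$, and contains $\Sigma^d1$. Thus $d$ is the lowest non-zero degree of $N'$, and the elements of that degree are primitive. They lie in $\cH^0(T_E(M;f))$, and so $\delta_0(M)=d$.

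Now let $s\ge1$. For every $(E,f)$ and $i\ge1$, Lemma~\ref{lem:Helem} shows that the connecting map
\[
\cH^{i-1}(T_E(M'';f))\longrightarrow\cH^i(T_E(M;f))
\]
is an isomorphism in degrees greater than $d$. Therefore $\delta_s(M)=\max\{d,\delta_{s-1}(M'')\}$. By Proposition~\ref{prop:shift}(1) the numbers $d_s$ obey the same recursion, and the theorem follows by induction.
\end{proof}

\subsection{Bounds from local cohomology}
\begin{thm}\label{thm:bounds}
For all $M\in\RU$ and $s\ge0$,
\[
\max\,\alpha_j(M;E,f)\ \le\ d_s(M)\ \le\ \max\{\alpha_j(M;E,f)+e(E,f)+h_{s-j}(E,f)\},
\]
where both maxima are taken over $(E,f)\in\bA_R$ and $0\le j\le s$.
\end{thm}
\begin{proof}
The upper bound follows from Theorem~\ref{thm:exact} and Proposition~\ref{prop:top}(3), because $h_i$ is non-decreasing in $i$.

For the lower bound we show that $\alpha_j(M;E,f)\le d_j(M)$, by induction on $j$. Consider the exact sequence
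\[
H^{r+j-1}_\fm(T_E(M'';f))\longrightarrow H^{r+j}_\fm(T_E(M;f))\longrightarrow H^{r+j}_\fm(T_E(I;f)).
\]
By Lemma~\ref{lem:Helem} the last term vanishes above degree $d_0(M)-r$. If $j=0$, the first term is zero by Proposition~\ref{prop:top}(1), and we are done. If $j\ge1$, then
\[
\alpha_j(M;E,f)\le\max\{d_0(M),\alpha_{j-1}(M'';E,f)\}\le\max\{d_0(M),d_{j-1}(M'')\}=d_j(M).\qedhere
\]
\end{proof}

\begin{thm}\label{thm:main}
Let $R$ have center $(C,g)$. For every $s\ge0$,
\[
d_s(R)\le\max\{e(T)+h_s(T)+\reg(T)\},
\]
where $T$ runs over the algebras $T_E(R;f)$ with $(C,g)\subseteq(E,f)$ and $\depth(T)\le c(T)+s$.
\end{thm}
\begin{proof}
Consider a term of the upper bound in Theorem~\ref{thm:bounds} with $\alpha_j(R;E,f)>-\infty$, and put $T=T_E(R;f)$. By (C1) and (C2), the pair $(E,\tilde f)$ is contained in the center of $T$. Hence $r\le c(T)$, and Lemma~\ref{lem:mono} gives $e(E,f)\le e(T)$ and $h_{s-j}(E,f)\le h_s(T)$. Since $\alpha_j(R;E,f)\le\reg(T)$, the term is at most $e(T)+h_s(T)+\reg(T)$. As $H^{r+j}_\fm(T)\ne0$, we have $\depth(T)\le c(T)+s$. Finally, by (C2) the algebra $T$ is also the component at an object containing $(C,g)$.
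\end{proof}

We always have $\depth(T)\ge c(T)$ by Proposition~\ref{prop:top}(1). So for $s=0$ the indexing set is exactly that of Theorem~\ref{thm:heard}.

\subsection{A bound without the \texorpdfstring{$T$}{T}-functor}
For $(E,f)\in\bA_R$, let $\bar e(f)=\tp(\F_p\otimes_RH_E^*)$. Let $\bar e(R)$ be the largest of these numbers.

\begin{thm}\label{thm:ring}
For all $M\in\RU$ and $s\ge0$,
\[
d_0(M)\le\max_{(E,f)\in\bA_R}\{\bar e(f)+\rk E+a_{\rk E}(M)\}
\quad\text{and}\quad
d_s(M)\le\reg(M)+(s+1)\bar e(R).
\]
If $R$ is finite over the subalgebra generated by elements $\theta_1,\dots,\theta_k$ of positive degree (even if $p$ is odd), then $\bar e(R)\le\sum_i(|\theta_i|-1)$.
\end{thm}
\begin{proof}
Let $d=d_0(M)$, take $(E,f)$ and $M'$ as in Proposition~\ref{prop:shift}(2), and let $r=\rk E$. Put
\[
J=H_E^*\otimes T_E(M;f)^{\le d},\qquad S=H_E^*\otimes T_E(M;f)^d\subseteq J.
\]
Let $\psi\colon H^r_\fm(M')\to H^r_\fm(S)$ be induced by the embedding $M'\to S$. Since $J/S$ is filtered by suspensions of $H_E^*$, we have $H^{r-1}_\fm(J/S)=0$. So $H^r_\fm(S)\to H^r_\fm(J)$ is injective. Its composite with $\psi$ factors through $H^r_\fm(M)$. Hence $H^r_\fm(M)$ is non-zero in every degree in which $\psi$ is non-zero.

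Choose a Noether normalization $A\subseteq f(R)$ on generators of even degree. Then $S$ is a finite free $A$-module with the non-zero submodule $M'$. So $\Hom_A(S,A)\to\Hom_A(M',A)$ is non-zero, and $\psi^\vee\ne0$ by local duality. The source of $\psi^\vee$ is a sum of copies of $\Sigma^{r-d}H_E^*$, which is generated over $R$ in degrees at most $r-d+\bar e(f)$. So $\psi^\vee$ is non-zero in one of these degrees. This gives $a_r(M)\ge d-r-\bar e(f)$, which is the first inequality.

In particular $d\le\reg(M)+\bar e(R)$. By Lemma~\ref{lem:elem},
\[
\reg(M'')\le\max\{\reg(I),\reg(M)-1\}\le\reg(M)+\bar e(R).
\]
The second inequality now follows from Proposition~\ref{prop:shift}(1) by induction on $s$.

Finally, a finitely generated module $X$ over the polynomial ring $\F_p[\theta_1,\dots,\theta_k]$ is generated in degrees at most $\reg(X)+\sum(|\theta_i|-1)$ \cite[Sections 1 and 2]{Sy}. Apply this to $X=H_E^*$.
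\end{proof}

\section{Computations of the nilpotence degrees}
We end by showing that our bounds are attained, and by specializing them to groups.

\subsection{Algebras of \texorpdfstring{$p$}{p}-central defect zero}
In the terminology of \cite{He}, $R$ has \emph{$p$-central defect zero} if $c(R)=\dim R$. By (C2), every $T_E(R;f)$ is then isomorphic to $R$. Moreover $R$ is Cohen--Macaulay, by Proposition~\ref{prop:top}(1). Such a ring is Gorenstein if $H^{\dim R}_\fm(R)^\vee$ is free of rank one.

\begin{thm}\label{thm:gor}
If $R$ is Gorenstein of $p$-central defect zero, then for all $s\ge0$,
\[
d_s(R)=e(R)+h_s(R)+\reg(R).
\]
\end{thm}
\begin{proof}
Theorem~\ref{thm:main} gives one inequality. For the other we use the notation of Section~\ref{sec:hopf} at the center, so that $T=R$. Put $a=a_r(R)$ and $t=e+r+a=e+\reg(R)$. By Lemma~\ref{lem:torsion}, $R$ is a torsion Hopf module, so $\cH^*(R)=\Cotor^*(R)$. It is filtered by modules $\Sigma^{t'}K$, and $t'\le t$ by Proposition~\ref{prop:top}(2).

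The annihilator of $L$ in $H^r_\fm(R)^\vee\cong\Sigma^{-a}R$ is dual to $K\otimes_RH^r_\fm(R)\cong H^r_\fm(K)$. So the annihilator of $L$ in $R$ vanishes below degree $t$. The first step of the filtration lies in this annihilator, and must therefore be $\Sigma^tK$. By Theorem~\ref{thm:exact} we get $d_s(R)\ge t$, which settles the case $h_s=0$.

If $h_s>0$, then $n>1$ and $h_{s-1}<h_s$. By Lemma~\ref{lem:cotor}, $\Cotor^{s-1}(R/\Sigma^tK)$ vanishes in degree $t+h_s$, while $\Cotor^s(\Sigma^tK)$ does not. Hence $\Cotor^s(R)$ is non-zero in this degree, and Theorem~\ref{thm:exact} applies again.
\end{proof}

The theorem applies to every connected $H$-space with Noetherian mod $p$ cohomology \cite[Section 5.1]{He}. It also applies to every $p$-central finite group, that is, every finite group whose elements of order $p$ are all central. The cohomology of such a group is Gorenstein of regularity zero by \cite{BC}.

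\begin{prop}\label{prop:optimal}
Fix $s\ge0$ and a sub-Hopf algebra $K\subseteq H=H_E^*$ of any type $[n_1,\dots,n_r]$. There are unstable algebras $R'$ and $R''$ of $p$-central defect zero, each with center $E$ and with image $K$ in $H$, which are isomorphic as graded algebras over $H$. The algebra $R'$ attains the lower bound of Theorem~\ref{thm:bounds}, and $R''$ attains the upper bound.
\end{prop}
\begin{proof}
Let $Q$ be the graded vector space $\F_p\otimes_KH$, with trivial Steenrod operations and trivial coaction. Choose $t>h_s$, and form the square-zero extensions
\[
R'=K\oplus\Sigma^tH,\qquad R''=K\oplus\Sigma^t(K\otimes Q).
\]
These are unstable algebras because $t>0$. They map to $H$ through $K$, and they are isomorphic as graded algebras over $H$ because $H$ is free over $K$. The coproduct of $H$ gives coactions on $K$, $R'$ and $R''$. By (C1), all three algebras have center $E$ and $p$-central defect zero.

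Both $R'$ and $R''$ are Cohen--Macaulay of regularity $t$. So the lower bound of Theorem~\ref{thm:bounds} is at least $t$. By the proof of Theorem~\ref{thm:main}, the upper bound is at most $t+e+h_s$. Theorem~\ref{thm:gor} gives $d_s(K)=h_s$ and $d_s(H)=0$. By Theorem~\ref{thm:exact}, each suspension raises $d_s$ by one. Since $d_s$ of a finite direct sum is the maximum over the summands, $d_s(R')=t$ and $d_s(R'')=t+e+h_s$.
\end{proof}

\subsection{Group theory}
Let $G$ be a compact Lie group and $X$ a compact smooth $G$-manifold. Then $H_G^*(X)$ is a finitely generated $H_G^*$-module \cite{Qui}. Up to isomorphism, the objects of $\bA_{H_G^*}$ are the pairs $(E,\res)$ with $E\le G$ elementary abelian. Lannes showed that $T_E(H_G^*(X);\res)\cong H^*_{C_G(E)}(X^E)$, with the coaction induced by $E\times C_G(E)\to C_G(E)$; see \cite[Section I.5]{HLS}. Thus $e(E,\res)$ and $h_s(E,\res)$ are read off from the image of $H^*_{C_G(E)}\to H_E^*$. By Lemma~\ref{lem:mono} they are at most $e(C_G(E))$ and $h_s(C_G(E))$.

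\begin{thm}\label{thm:groups}
Let $G$ and $X$ be as above, and let $s\ge0$.
\begin{enumerate}
\item We have $d_s(H_G^*(X))\le\max_{E\le G}\{e(E,\res)+h_s(E,\res)+\dim X^E-\dim C_G(E)\}$.
\item If $G$ has a faithful complex representation of dimension $m\ge1$, then
\[
d_s(H_G^*(X))\le(s+2)m-1+\dim X.
\]
\item If $G$ is a finite $p$-group, then $d_s(H_G^*)\le e(G)+h_s(G)$, with equality when $G$ is $p$-central.
\end{enumerate}
\end{thm}
\begin{proof}
Symonds proved that $\reg(H^*_{C_G(E)}(X^E))\le\dim X^E-\dim C_G(E)$ \cite[Theorem 0.1]{Sy}. So (1) follows from Theorem~\ref{thm:bounds}.

For (2) we use Chern classes, as in \cite{Ku13,To}. Fix $E\le G$ of rank $r$. The $E$-isotypic summands of the representation are representations of $C_G(E)$. By faithfulness we can choose $r$ of them, of dimensions $m_1,\dots,m_r$, whose characters form a basis of the dual of $E$. In the corresponding coordinates their top Chern classes restrict to $y_i^{m_i}\in H_E^*$. Hence
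\[
e(E,\res)\le\sum_i(2m_i-1)\le2m-1.
\]
Since $n\le e+1$, we also have $h_s(E,\res)\le sn/2\le sm$. Now apply (1).

For (3), Kuhn proved that $e(Q)\le e(G)$ for every subgroup $Q$ of a $p$-group $G$ \cite[Theorem 1.6]{Ku13}. By (1), it remains to prove the same monotonicity for the largest entry $n(Q)$ of the type. Subgroups of $G$ are subnormal, so we may assume that $Q$ is normal and non-trivial. Let $U$ be the set of $c\in C(Q)$ such that $H^i_Q\to H^i_{\langle c\rangle}$ is zero for $0<i<n(Q)$. By \eqref{eq:nu}, $U$ is a non-trivial subgroup. It is normal in $G$, so it contains a non-trivial element $c$ of $C(G)$. The map $H^i_G\to H^i_{\langle c\rangle}$ factors through $H^i_Q$, and so $n(G)\ge n(Q)$ by \eqref{eq:nu}. The $p$-central case is Theorem~\ref{thm:gor}.
\end{proof}

\begin{ex}
The groups $\Z/p^2$ and $Q_8$ are $p$-central (with $p=2$ for $Q_8$), of types $[2]$ and $[4]$. Hence $d_s(H^*_{\Z/p^2})=s+1$ and $d_s(H^*_{Q_8})=2s+3$. These attain the bound in Theorem~\ref{thm:groups}(2) with $m=1$ and $m=2$. The first also attains the bounds of Theorem~\ref{thm:ring}. \qed
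\end{ex}

The last example shows that the exact formula can be much smaller than the upper bound, even for a finite group. It also gives a case of strict inequality between the top degrees of the primitives and the indecomposables in central essential cohomology, as requested in \cite[Section 2.7]{Ku13}. Bounds on $d_0$ that are independent of $p$ for certain small $p$-groups were found earlier by Totaro \cite[Theorem 13.21]{To}.

\begin{ex}
Let $p$ be odd, and let $G=\langle a,b\mid a^{p^2}=b^p=1,\ bab^{-1}=a^{1+p}\rangle$, with center $C=\langle a^p\rangle$. We claim that $d_0(H_G^*)=2$, while the upper bound of Theorem~\ref{thm:bounds} is $2p-2$.

The spectral sequence of the split extension $\langle a\rangle\to G\to\langle b\rangle$ has $E_2=\Lambda(u,v)\otimes\F_p[w,y]$. Here $u$ and $w$ are the classes of degrees $1$ and $2$ on the fiber, and $v$ and $y$ are those on the base. No differential hits the bottom row. The relation $a^{p^2}=1$ is redundant in a pro-$p$ presentation, so $\dim H^2_G\le2$. This forces $d_2(w)$ to be a non-zero multiple of $uy$, and so
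\[
E_3=\Lambda(v)\otimes\F_p[w^p]\otimes\bigl(\F_p[y]\{1,uw^{p-1}\}\oplus\F_p\{uw^i\mid0\le i\le p-2\}\bigr).
\]
The class $w^p$ survives, as the top Chern class of the representation induced from a faithful character of $\langle a\rangle$. For $i\le p-1$, a later differential on $uw^i$ could only hit the bottom row. Thus $E_3=E_\infty$. If $\zeta\in H^2_C$ is the restriction of $w$, then the image of $H_G^*$ in $H_C^*$ is $\F_p[\zeta^p]$, and $e(G)=2p-1$.

At $E=C$ we may take $z=(y)$, so $\Gamma=H^0_L(H_G^*)$ is the $y$-power torsion. Let $x$ represent $uw^i$ with $i\le p-2$. For degree reasons $yx=\lambda vy^{i+1}$ for some scalar $\lambda$. Then $x-\lambda vy^i$ is a representative in $\Gamma$. So the associated graded of $\Gamma$ has as a basis the classes $uw^i$ and $vuw^i$ with $i\not\equiv-1\pmod p$. It follows that $\Gamma$ is free over the polynomial ring on the Chern class, with top generator in degree $2p-2$. By Proposition~\ref{prop:top}(1), $a_1(H_G^*)=a_1(\Gamma)=-2$, and so $\alpha_0+e=2p-2$.

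The coaction of $H_C^*$ induces a map of spectral sequences. It fixes $u$, $v$ and $y$, and sends $w$ to $1\otimes w+\zeta\otimes1$. The coaction of $uw^i$ contains the term $\zeta^i\otimes u$, and that of $vuw^i$ contains $\zeta^i\otimes vu$. So the leading term of a non-zero primitive in $\Gamma$ is a multiple of $u$ or $vu$. Both occur, because classes of degree one are inflated from $G/C$. Hence $\tp\cH^0(H_G^*)=2$.

Every non-trivial $E\ne C$ has centralizer $\langle a^p,b\rangle\cong(\Z/p)^2$, and contributes at most $0$ to either formula. The trivial subgroup contributes nothing, since $H^0_\fm(H_G^*)=0$. The claim now follows from Theorem~\ref{thm:exact}. \qed
\end{ex}

\appendix
\section{The strong regularity conjecture}
Let $G$ be a finite group. Symonds' theorem says that $a_i(H_G^*)\le-i$ for all $i$. The strong form of Benson's regularity conjecture asserts that
\begin{equation}\label{eq:strong}
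a_i(H_G^*)<-i\qquad\text{for all }i<\dim H_G^*.
\end{equation}
It originates in \cite[p.~175]{Be}. It is stated in \cite[Section 7]{GK} as the existence of a very strongly quasi-regular system of parameters, and \cite[Theorem 4.5]{Be} relates the two formulations. Kuhn connected it with the nilpotence degree in \cite{Ku07}. Green and King verified it for all groups of order less than $256$ \cite{GK}. By Symonds' work it can fail only when $i$ is the rank of a maximal elementary abelian subgroup; see the introduction of \cite{Ca}.

Let $F=\F_{p^3}$, let $A\subset F$ be an $\F_p$-subspace of dimension two, and put
\[
G=\left\{\begin{pmatrix}1&a&c\\0&1&b\\0&0&1\end{pmatrix}\ \middle|\ a\in A,\ b,c\in F\right\}.
\]

\begin{thm}\label{thm:strong}
The group $G$ has order $p^8$, and satisfies $\dim H_G^*\ge6$ and $a_5(H_G^*)=-5$. Hence \eqref{eq:strong} fails at every prime.
\end{thm}
\begin{proof}
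The subgroup $\{a=0\}$ is elementary abelian of rank $6$, so $\dim H_G^*\ge6$ \cite{Qui}. The subgroup $E=\{b=0\}$ is normal and elementary abelian of rank $5$, with quotient $W=G/E\cong F$. An element of $E$ with entry $a$ is fixed by $b\in W$ exactly when $ab=0$. So every non-trivial element of $W$ has the same fixed subspace $Z=\{a=b=0\}$ in $E$, of rank $3$.

The transfer $H_E^*\to H_G^*$ factors through the $W$-coinvariants. We obtain maps of $H_G^*$-modules
\[
(H_E^*)_W\longrightarrow H_G^*\xrightarrow{\ \res\ }(H_E^*)^W,
\]
whose composite $\tau$ is induced by $\Tr=\sum_{w\in W}w$.

We claim that the kernel and cokernel of $\tau$ have Krull dimension at most $3$. Let $P\subseteq H_E^*$ be the polynomial algebra generated by $\beta H^1_E$, and let $\varphi\in P$. If $x$ is invariant, then $\Tr(\varphi)x=\Tr(\varphi x)$. For any $x$, the elements $\Tr(\varphi)x$ and $\varphi\Tr(x)$ agree in the coinvariants. So the ideal $\Tr(P)\subseteq P^W$ annihilates both the cokernel and the kernel.

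Now regard $P$ as a ring of polynomial functions on $E\otimes\overline{\F}_p$. A point $\xi$ outside $Z\otimes\overline{\F}_p$ has a free $W$-orbit. Some polynomial over $\overline{\F}_p$ is $1$ at $\xi$ and $0$ on the rest of the orbit, and its trace is $1$ at $\xi$. By linearity, some element of $\Tr(P)$ is non-zero at $\xi$. The zero set of $\Tr(P)$ thus lies in $Z\otimes\overline{\F}_p$, which proves the claim.

Local cohomology vanishes above the dimension, so $H^5_\fm(\tau)$ is an isomorphism. Therefore $H^5_\fm((H_E^*)_W)$ embeds in $H^5_\fm(H_G^*)$. The functor $H^5_\fm$ is right exact on modules of dimension at most $5$, so
\[
H^5_\fm((H_E^*)_W)\cong H^5_\fm(H_E^*)_W.
\]
In degree $-5$ the module $H^5_\fm(H_E^*)$ is one-dimensional, and the $p$-group $W$ acts trivially on it. Hence $H^5_\fm(H_G^*)$ is non-zero in degree $-5$. It vanishes in higher degrees by \cite{Sy}.
\end{proof}

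For $p=2$ this group has order $256$, so by \cite{GK} it is a counterexample of the least possible order.

\end{document}
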